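\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}

\title{The Strong Converse Exponent of the\\ MIMO Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian MIMO wiretap channel at rates above its secrecy
capacity. There, the closeness of any code to an ideal confidential link
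decays exponentially with the blocklength. We compute the best possible
exponent, for every rate, every power and every pair of channel matrices,
with closeness measured either by fidelity or by total variation. For the
fidelity, the answer is an explicit one-parameter deformation of the
log-determinant formula for the secrecy capacity. The converse bounds hold
at every blocklength.
\end{abstract}

\section{Introduction}

The secrecy capacity separates the rates at which a confidential message can
be sent from those at which it cannot. For Gaussian channels with multiple
antennas, it was computed by Oggier and Hassibi \cite{OH}. Their converse
shows that, above capacity, errors and leakage cannot both vanish. It does
not say how unlikely it is that a message nevertheless arrives intact and
stays secret. We answer this question exactly on the exponential scale.

\subsection{Confidentiality above capacity}

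Alice has a message $W$, uniform on a finite set $\Wc$. A {\em code} of
length $n$ consists of a randomized encoder, which turns $W$ into a signal
$X^n$ with $\|X^n\|^2\leq nP$ almost surely, and of a decoder, which turns
Bob's observation $Y^n$ into an estimate $\hat W=\hat W(Y^n)$. Eve observes
$Z^n$. Logarithms are natural.

Let $\PP$ be the law of $(W,X^n,Y^n,Z^n)$, and let $p(w,z)$ be the density
of $\PP(W=\hat W=w,\,Z^n\in dz)$. On an ideal link, $\hat W=W$ always, and
$Z^n$ is independent of $W$, with some density $q$. The counterpart of $p$
is then
\[
u_q(w,z)=q(z)/|\Wc|.
\]
\begin{definition}
The {\em fidelity} and the {\em overlap} of a code are
\[
F=\sup_q\Big(\sum_w\int\sqrt{p\,u_q}\,dz\Big)^2,\qquad
O=\sup_q\sum_w\int\min\{p,u_q\}\,dz.
\]
\end{definition}
Thus $1-O$ is the total variation distance from the law of $(W,\hat W,Z^n)$
to the set of ideal laws. If the error probability is $\epsilon$, and
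$(W,Z^n)$ is at total variation distance $\delta$ from the product of its
marginals, then $O\geq1-\epsilon-\delta$ by the triangle inequality.
\begin{definition}
Let $F_n(R)$ and $O_n(R)$ be the suprema of $F$ and $O$ over the codes of
length $n$ with $|\Wc|\geq e^{nR}$. The {\em strong converse exponents} are
\[
E_F(R)=\lim_{n\to\infty}-\frac1n\log F_n(R),\qquad
E_O(R)=\lim_{n\to\infty}-\frac1n\log O_n(R).
\]
\end{definition}
That these limits exist is part of our results.

\subsection{Previous work}

The wiretap channel is due to Wyner \cite{Wyner}. Its capacity was found in
the general discrete case in \cite{CK}, and in the scalar Gaussian case in
\cite{LH}. The MIMO case was settled by Oggier and Hassibi \cite{OH} and by
Khisti and Wornell \cite{KW}. Liu and Shamai \cite{LS} gave a proof based on
the channel enhancement of \cite{WSS}. The trade-off between rate and
equivocation was determined in \cite{LLPS,EU}.

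Strong converses were proved by Hayashi, Tyagi and Watanabe \cite{HTW} for
degraded channels, and by Tyagi and Watanabe \cite{TW} for general discrete
channels. Yang, Schaefer and Poor \cite{YSP} gave finite blocklength bounds,
including for the scalar Gaussian channel. Exponential strong converses for
quantum channels appear in \cite{BT,Wilde}. The work closest to ours is that
of Cheng, Hirche and Tomamichel \cite{CHT}. They characterize the exact
exponent of the fidelity for private communication over quantum channels,
and point out that other criteria can have other exponents. We follow their
choice of the fidelity as a criterion. To our knowledge, no single-letter
formula for $E_F$ or $E_O$ was available for the Gaussian wiretap channel.

Without an eavesdropper, the exponent goes back to Arimoto \cite{Ar} and to
Dueck and K\"orner \cite{DK}, and to Oohama \cite{Oo} for Gaussian noise. We
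use the change of measure method of \cite{DK,TW}: one conditions on the rare
event that the transmission succeeds, and pays for it in relative entropy.

The contribution of this paper is to compute both exponents for every MIMO
wiretap channel. The difficulty is that the conditioned noise is no longer
Gaussian, memoryless, or independent of the message, so that the converses of
\cite{OH,KW,LS} do not apply to it. We show that such a noise can be replaced
by white Gaussian noise with another covariance, at a sharp cost. The
replacement uses Talagrand's transportation inequality \cite{Tal}, through a
coupling which we take from Bai, Wu and \"Ozg\"ur \cite{BWO}. Transportation
was used earlier to compare output entropies by Polyanskiy and Wu \cite{PW}.

\subsection{The MIMO wiretap channel and its exponents}

Alice, Bob and Eve have $n_T$, $n_M$ and $n_E$ antennas. At each channel use,
\[
Y=H_MX+V_M,\qquad Z=H_EX+V_E.
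\]
We also write $Y_M=Y$ and $Y_E=Z$, and the index $j$ always ranges over
$\{M,E\}$. Our hypotheses are these:
\begin{itemize}
\item $H_M$ and $H_E$ are known complex matrices of any rank, and $P>0$.
\item As in \cite{OH}, the noises $V_M$ and $V_E$ have law $\CN(0,\id)$, and
are independent of each other, of the input, and across time.
\end{itemize}

For $-1\leq\tau\leq1$ and $x\geq0$, let $\theta=\theta_\tau(x)$ be the
solution in $[1,\infty)$ of
\begin{equation}\label{eq:theta}
(\theta-1)(1-\tau/\theta)=x,
\end{equation}
and set
\begin{equation}\label{eq:phi}
\phi_\tau(x)=\log\theta+1-\frac1\theta
+\frac{1-\tau}{\tau}\log\frac{1-\tau}{1-\tau/\theta}.
\end{equation}
The values at $\tau=0$ and $\tau=1$ are defined by continuity. Then $\phi$ is
continuous in $(\tau,x)$, and $\phi_0(x)=\log(1+x)$. We apply such functions
to Hermitian matrices through their eigenvalues.

\begin{theor}\label{th:F}
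For $0\leq s\leq1$, let
\[
C(s)=\max_{K\succeq\zero,\ \Tr K\leq P}\
\Tr\phi_s(H_MKH_M^*)-\Tr\phi_{-s}(H_EKH_E^*).
\]
Then, for every $R>0$,
\[
E_F(R)=\max_{0\leq s\leq1}s\,\big(R-C(s)\big),
\]
and $F_n(R)\leq e^{-nE_F(R)}$ for every $n$.
\end{theor}
At $s=0$ we find the secrecy capacity of \cite{OH},
\[
C(0)=C_S=\max_K\ \log\det(\id+H_MKH_M^*)-\log\det(\id+H_EKH_E^*).
\]
The function $\phi_\tau$ is the Augustin capacity of order $1/(1-\tau)$ of a
scalar Gaussian channel \cite{Nak}, although we do not use this. Since
$\phi_\tau'(0)=1/(1-\tau)$, the number $C(s)$ can be positive even when Eve
is stronger than Bob in every direction.

The overlap requires a second parameter. A {\em test system} consists of four
independent, centered, circularly symmetric Gaussian vectors:
\[
\xi_k=(x_k,y_{M,k},y_{E,k})\in\mathbb{C}^{n_T+n_M+n_E}\quad(k=0,1),
\qquad N_j\in\mathbb{C}^{n_j},
\]
with covariances $K_k\succeq\zero$ and $\Sigma_j\succ\zero$. Its input and
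outputs are
\[
X=x_0+x_1,\qquad Y_j=y_{j,0}+y_{j,1}+N_j,
\]
and we require $\EE\|X\|^2\leq P$. Let $S_j=\Cov(Y_j)$ and
$S_j'=\Cov(y_{j,1}+N_j)$. The rate, the equivocation and the cost of the
system are
\begin{gather*}
R_M=\log\frac{\det S_M}{\det\Sigma_M},\qquad
R_e=\log\frac{\det S_M'}{\det\Sigma_M}-\log\frac{\det S_E'}{\det\Sigma_E},\\
D=\sum_j\Big(\EE\|Y_j-H_jX\|^2-\log\det\Sigma_j-n_j\Big).
\end{gather*}
For $0\leq t\leq s\leq1$, we optimize over the four covariance matrices:
\begin{equation}\label{eq:Phi}
\Phi(s,t)=\sup\ \big[(s-t)R_M+tR_e-D\big].
\end{equation}

\begin{theor}\label{th:O}
For every $R>0$,
\[
E_O(R)=\max_{0\leq t\leq s\leq1}\frac{sR-\Phi(s,t)}{1+t},
\]
and $O_n(R)\leq e^{-nE_O(R)}$ for every $n$.
\end{theor}

We will see that $\Phi(s,s)=sC(s)$. As $C$ is continuous, both exponents are
positive when $R>C_S$. The true channel, with an optimal input, is a test
system with $D=0$ and $R_M\geq R_e=C_S$, so both vanish when $R\leq C_S$.

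The converse can also be read in terms of equivocation. For every code, every
$0<s\leq1$, and every event $\Ec$ of positive probability on which Bob
decodes correctly, we will show that
\begin{equation}\label{eq:event}
H(W|Z^n,\Ec)\leq nC(s)+\frac1s\log\frac1{\PP(\Ec)}.
\end{equation}
The bound of \cite{OH} is the limiting case $\PP(\Ec)\to1$, $s\to0$.

Section \ref{sec:ach} constructs the codes and describes the optimal test
systems. Section \ref{sec:conv} contains the converse, which is the main part
of the work.

\section{On the Achievability}\label{sec:ach}

We design a code for a test system, and use it on the true channel. It
succeeds on the rare occasions when the channel imitates the test system.

\begin{definition}\label{def:att}
A triple $(R,a,b)$ of nonnegative numbers is {\em attainable} if, for every
$\delta>0$, there are a code of some length $n$ and a law $Q$ of
$(W,X^n,Y^n,Z^n)$ such that $Q(\hat W=W)=1$, $\log|\Wc|\geq n(R-\delta)$, and
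\[
D(Q\|\PP)\leq n(a+\delta),\qquad \log|\Wc|-H_Q(W|Z^n)\leq n(b+\delta).
\]
\end{definition}
These quantities add when codes are concatenated and the laws $Q$ are
multiplied. The attainable triples therefore form a closed convex set.

\begin{lemma}\label{lem:att}
If $(R,a,b)$ is attainable and $R'<R$, then
\[
\limsup_n-\tfrac1n\log F_n(R')\leq a+b,\qquad
\limsup_n-\tfrac1n\log O_n(R')\leq\max\{a,b\}.
\]
\end{lemma}
\begin{proof}
Take $\delta<R-R'$, and a code of length $\ell$ and a law $Q$ as in
Definition \ref{def:att}. Let $\mu$ be the density of $(W,Z^\ell)$ under $Q$,
and $q$ that of $Z^\ell$. Since $Q(\hat W=W)=1$, data processing gives
$\EE_\mu\log(\mu/p)\leq\ell(a+\delta)$. Moreover
\[
\EE_\mu\log(\mu/u_q)=\log|\Wc|-H_Q(W|Z^\ell)\leq\ell(b+\delta).
\]
Concatenate $k$ copies of the code. For large $k$, the law of large numbers
gives a set of $\mu^{\otimes k}$-measure at least $1/2$ on which
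\[
p^{\otimes k}\geq e^{-k\ell(a+2\delta)}\mu^{\otimes k},\qquad
u_q^{\otimes k}\geq e^{-k\ell(b+2\delta)}\mu^{\otimes k}.
\]
Hence $F\geq\frac14e^{-k\ell(a+b+4\delta)}$ and
$O\geq\frac12e^{-k\ell(\max\{a,b\}+2\delta)}$. Other lengths are reached by
appending fewer than $\ell$ zeros. This does not decrease $F$ or $O$, and the
rate stays above $R'$ for large $k$. Let $\delta\to0$.
\end{proof}

We use the coding theorem of \cite{CK} in its Gaussian form, which is the
direct part of \cite{LLPS,EU}. Consider a linear wiretap channel with input
$\xi$ and nonsingular Gaussian noises. Let $I_j(K)$ be the mutual information
at receiver $j$ when $\xi\sim\CN(0,K)$. Suppose that
\[
\zero\preceq K'\preceq K,\qquad 0\leq R'\leq R\leq I_M(K),\qquad
R'\leq I_M(K')-I_E(K').
\]
Then there are codes whose codewords satisfy
$\frac1n\sum_i\xi_i\xi_i^*\preceq K$, whose rate tends to $R$, whose error
probability tends to $0$, and for which $\liminf\frac1nH(W|Z^n)\geq R'$.

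\begin{lemma}\label{lem:test}
For a test system with $R_e\geq0$, the triples $(R_M,D,R_M-R_e)$ and
$(R_e,D,0)$ are attainable.
\end{lemma}
\begin{proof}
Apply the coding theorem to the channel which maps $\xi=(x,y_M,y_E)$ to the
outputs $y_j+N_j$. Take $K=K_0+K_1$, $K'=K_1$, $R'=R_e$, and either $R=R_M$
or $R=R_e$. Let $Q'$ be the resulting law. Sending only the part $x$ of each
symbol gives a code for the true channel, which meets the power constraint.
Given $\xi$, the relative entropy between the outputs of the two channels is
\[
\sum_j\big(\|y_j-H_jx\|^2+\Tr\Sigma_j-\log\det\Sigma_j-n_j\big).
\]
The constraint on the codewords thus gives $D(Q'\|\PP)\leq nD$. Let
$\Ec=\{\hat W=W\}$ and $Q=Q'(\,\cdot\,|\Ec)$. Then
\begin{gather*}
Q'(\Ec)\,D(Q\|\PP)\leq D(Q'\|\PP)+\log2,\\
H_Q(W|Z^n)\geq H_{Q'}(W|Z^n)-\log2-Q'(\Ec^c)\log|\Wc|.
\end{gather*}
Since $Q'(\Ec)\to1$, the claim follows.
\end{proof}

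\begin{prop}\label{prop:ach}
For every $R>0$,
\begin{align*}
\limsup_n-\tfrac1n\log F_n(R)&\leq\sup_{0\leq s\leq1}\ [sR-\Phi(s,s)],\\
\limsup_n-\tfrac1n\log O_n(R)&\leq\sup_{0\leq t\leq s\leq1}
\frac{sR-\Phi(s,t)}{1+t}.
\end{align*}
\end{prop}
\begin{proof}
For $t\geq0$, let $e_t(R)$ be the infimum of $a+tb$ over the attainable
triples $(R,a,b)$. It is convex and nondecreasing in $R$. Consider the test
system with $\Sigma_M=\sigma\id$, $\Cov(y_{M,1})=(1-\sigma)\id$,
$\Sigma_E=\id$, and all other components zero. It has
$R_M=R_e=D=n_M\log(1/\sigma)$. So $(R,R,0)$ is always attainable, and
$e_t(R)\leq R$. Hence $e_t$ has a subgradient $s\in[0,1]$ at $R$, and
\[
sR-e_t(R)\geq sR'-a-tb\quad\mbox{for all attainable }(R',a,b).
\]
In (\ref{eq:Phi}) we may assume $R_e\geq0$, because replacing $(K_0,K_1)$ by
$(K_0+K_1,\zero)$ makes $R_e=0$ without changing $R_M$ or $D$. We insert the
first triple of Lemma \ref{lem:test} if $t\leq s$, and the second if $t>s$.
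This gives
\begin{equation}\label{eq:et}
e_t(R)\leq sR-\Phi(s,\min\{s,t\}).
\end{equation}
With $t=1$, this bounds the infimum of $a+b$ by the first supremum in the
statement.

Let $v$ be the infimum of $\max\{a,b\}$, and suppose $v>0$. The convex set of
attainable pairs $(a,b)$ is disjoint from $\{a<v,\ b<v\}$. It therefore
satisfies $(1-\eta)a+\eta b\geq v$ for some $\eta\in[0,1]$, and $\eta<1$
because it contains $(R,0)$. Thus $v\leq e_t(R)/(1+t)$ with
$t=\eta/(1-\eta)$. We apply (\ref{eq:et}), and lower $t$ to $s$ in the
denominator if $t>s$. This bounds $v$ by the second supremum. The same bound
holds if $v=0$, since $\Phi(0,0)=0$.

Both suprema are Lipschitz in $R$. It remains to apply Lemma \ref{lem:att} at
rates decreasing to $R$.
\end{proof}

We next describe the optimal test systems. Put
\[
r_M=s-t,\quad\tau_M=t,\qquad r_E=0,\quad\tau_E=-t,\qquad
\kappa_j=1-r_j-\tau_j,
\]
so that $\kappa_M=1-s$ and $\kappa_E=1+t$. The objective in (\ref{eq:Phi}) is
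$\Vc_M+\Vc_E$, where
\begin{multline}\label{eq:V}
\Vc_j=r_j\log\det S_j+\tau_j\log\det S_j'+\kappa_j\log\det\Sigma_j\\
+n_j-\EE\|Y_j-H_jX\|^2.
\end{multline}
Since $R_e\leq R_M$ and $\EE\|Y_j-H_jX\|^2\geq\frac12\Tr S_j-\|H_j\|^2P$, the
objective is at most a constant plus
\begin{equation}\label{eq:coer}
s\log\det S_M+(1-s)\log\det\Sigma_M+\log\det\Sigma_E
-\tfrac12(\Tr S_M+\Tr S_E).
\end{equation}
As $\Sigma_j\preceq S_j$, we see that $\Phi$ is finite. Being a supremum of
affine functions, it is convex and lower semicontinuous. In particular, the
suprema in Proposition \ref{prop:ach} are attained.

Assume now that $0<t\leq s<1$, and define
\[
\Gamma_j=\id-r_jS_j^{-1},\qquad B_j=\kappa_j\Sigma_j^{-1},\qquad
\Omega_j=(1-r_j)B_j,\qquad K=\Cov(x_1).
\]
We call a test system {\em balanced} if, for both $j$ and almost surely,
\begin{equation}\label{eq:bal}
\Gamma_j=B_j+\tau_j(S_j')^{-1},\qquad \Gamma_jy_{j,0}=H_jx_0,\qquad
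B_jy_{j,1}=H_jx_1.
\end{equation}
We have $\Gamma_E=\id$, and the first equation implies $\Gamma_M\succ\zero$.
So we can set
\[
\Pi_j=H_j^*(\Gamma_j^{-1}-\id)H_j .
\]
We write $\|y\|_A^2=y^*Ay$. For $A\succ\zero$, completing the square gives
\begin{equation}\label{eq:sq}
\|y-v\|^2-y^*(\id-A)y=\|y-A^{-1}v\|_A^2-v^*(A^{-1}-\id)v.
\end{equation}

\begin{prop}\label{prop:kkt}
For $0<t\leq s<1$, the supremum in (\ref{eq:Phi}) is attained by a balanced
system. Moreover, there is $\lambda\geq0$ with $\lambda\EE\|X\|^2=\lambda P$
such that
\[
\Lambda_0=\lambda\id-\sum_j\Pi_j,\qquad
\Lambda_1=\lambda\id-\sum_jH_j^*(B_j^{-1}-\id)H_j
\]
satisfy $\Lambda_k\succeq\zero$ and $\Lambda_k\Cov(x_k)=\zero$, for $k=0,1$.
\end{prop}
\begin{proof}
By (\ref{eq:coer}), all covariances are bounded on a superlevel set of the
objective, and the $\Sigma_j$ stay away from singular matrices. So a
maximizer exists. The constraints are convex and strictly feasible, so it
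satisfies the Karush--Kuhn--Tucker conditions, with a multiplier $\lambda$ for
the power.

Setting the gradient of (\ref{eq:V}) in $\Sigma_j$ to zero gives
\[
r_jS_j^{-1}+\tau_j(S_j')^{-1}+\kappa_j\Sigma_j^{-1}=\id,
\]
which is the first equation of (\ref{eq:bal}). By (\ref{eq:sq}), minus the
gradient of the Lagrangian in $K_0$, respectively in $K_1$, is the matrix of
the quadratic form
\[
x^*\Lambda_0x+\sum_j\|y_j-\Gamma_j^{-1}H_jx\|_{\Gamma_j}^2,
\quad\mbox{respectively}\quad
x^*\Lambda_1x+\sum_j\|y_j-B_j^{-1}H_jx\|_{B_j}^2.
\]
The remaining conditions say that these forms are nonnegative, and have mean
zero at $\xi_0$ and $\xi_1$ respectively. Minimizing over the $y_j$ gives
$\Lambda_k\succeq\zero$. Each summand must then vanish almost surely, which
proves the other claims.
\end{proof}

\begin{lemma}\label{lem:id}
A balanced system satisfies
\begin{gather}
\Omega_j+H_jKH_j^*=\Gamma_jS_j'B_j,\qquad
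\tau_j(\Omega_j+H_jKH_j^*)^{-1}=B_j^{-1}-\Gamma_j^{-1},\label{eq:id1}\\
\Vc_j=\tau_j\log\det(\id+\Omega_j^{-1}H_jKH_j^*)+\EE[X^*\Pi_jX]+c_j,
\label{eq:id2}
\end{gather}
where
\[
c_j=r_j\log\det S_j-\tau_j\log\det\frac{\Gamma_j}{1-r_j}
+\Tr(\Gamma_j^{-1}\Omega_j)+\kappa_j(\log\det\Sigma_j-n_j).
\]
\end{lemma}
\begin{proof}
We drop the index $j$ and write $m=n_j$. From $By_1=Hx_1$ we get
$HKH^*=B(S'-\Sigma)B=BS'B-\kappa B$. Adding $\Omega$ gives
$(BS'+\tau\id)B=\Gamma S'B$. Multiplying the inverse by $\tau$ gives
$B^{-1}(\Gamma-B)\Gamma^{-1}$. This proves (\ref{eq:id1}).

Take expectations in (\ref{eq:sq}) with $A=\Gamma$, $y=Y$ and $v=HX$. As
$\Gamma y_0=Hx_0$,
\begin{align*}
\EE\|Y-HX\|^2&+\EE[X^*\Pi X]
=rm+\EE\|y_1+N-\Gamma^{-1}Hx_1\|_\Gamma^2\\
&=rm+\Tr(\Gamma S')-2\Tr\big(B(S'-\Sigma)\big)+\Tr(\Gamma^{-1}HKH^*)\\
&=(1+\kappa)m-\Tr(\Gamma^{-1}\Omega).
\end{align*}
The last step uses $\Gamma S'=BS'+\tau\id$, $B\Sigma=\kappa\id$ and
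(\ref{eq:id1}). Also by (\ref{eq:id1}),
$\det(\id+\Omega^{-1}HKH^*)=\det(\Gamma S'/(1-r))$. Substituting these two
relations in (\ref{eq:V}) yields (\ref{eq:id2}).
\end{proof}

\begin{prop}\label{prop:closed}
For $0\leq s\leq1$, we have $\Phi(s,s)=sC(s)$.
\end{prop}
\begin{proof}
Both sides are continuous on $[0,1]$, so let $0<s=t<1$. Then $r_j=0$ and
$\Gamma_j=\id$. For a balanced system, (\ref{eq:bal}) and (\ref{eq:id1}) read
\[
B_j=\id-\tau_j(S_j')^{-1},\qquad H_jKH_j^*=(S_j'-\id)B_j.
\]
Since $B_j\succ\zero$, comparison with (\ref{eq:theta}) shows that
$S_j'=\theta_{\tau_j}(H_jKH_j^*)$. By (\ref{eq:id2}) and (\ref{eq:phi}),
\[
\Vc_j=\tau_j\log\det S_j'+\Tr B_j
+\kappa_j\big(\log\det(\kappa_jB_j^{-1})-n_j\big)
=\tau_j\Tr\phi_{\tau_j}(H_jKH_j^*).
\]
Proposition \ref{prop:kkt} now gives $\Phi(s,s)\leq sC(s)$.

For the reverse inequality, we show that every $K\succeq\zero$ with
$\Tr K\leq P$ comes from a balanced system. Put
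$\Theta_j=\theta_{\tau_j}(H_jKH_j^*)$ and
$B_j=\id-\tau_j\Theta_j^{-1}\succ\zero$. Choose $\xi_0=0$, $\Cov(x_1)=K$,
$y_{j,1}=B_j^{-1}H_jx_1$ and $\Sigma_j=\kappa_jB_j^{-1}$. By
(\ref{eq:theta}),
$S_j'=(\Theta_j-\id+\kappa_j\id)B_j^{-1}=\Theta_j$, so (\ref{eq:bal}) holds.
\end{proof}

\section{Proof of the Converse}\label{sec:conv}

The converse rests on the following inequality, in which the channel may be
non-Gaussian, nonlinear, have memory, and depend on the message.

\begin{theor}\label{th:ent}
Let $Q$ be any law of $(W,X^n,Y^n,Z^n)$ such that $W$ takes finitely many
values and $\|X^n\|^2\leq nP$. Let
\[
D_j=\EE_Q\,D\big(Q_{Y_j^n|W,X^n}\,\big\|\,\CN(H_jX^n,\id)\big).
\]
Then, for $0\leq t\leq s\leq1$,
\[
sI_Q(W;Y^n)-tI_Q(W;Z^n)\leq n\Phi(s,t)+D_M+D_E.
\]
\end{theor}
Here and below, matrices act on a block of length $n$ one symbol at a time.

There are three steps. In subsection \ref{sec:s1}, we deduce the bounds on
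$F_n$ and $O_n$ from Theorem \ref{th:ent}. In subsection \ref{sec:s2}, we
replace the channel to each receiver by a memoryless Gaussian channel with
noise covariance $\Omega_j$. In subsection \ref{sec:s3}, we show that the
optimal test system provides the optimal input of this new wiretap channel,
and Theorem \ref{th:ent} follows.

\subsection{From mutual information to the exponents}\label{sec:s1}

\begin{prop}\label{prop:red}
Theorem \ref{th:ent} implies (\ref{eq:event}). It also implies that, for all
$n$ and $0\leq t\leq s\leq1$,
\[
F_n(R)\leq e^{-n[sR-\Phi(s,s)]},\qquad
O_n(R)\leq e^{-n[sR-\Phi(s,t)]/(1+t)}.
\]
\end{prop}
\begin{proof}
Fix a code, and a law $Q\ll\PP$ with $Q(\hat W=W)=1$. The true noises are
independent, so the chain rule gives
\begin{align*}
D(Q\|\PP)&\geq\log|\Wc|-H_Q(W)+D_M+D_E\\
&\geq(s-t)\big(\log|\Wc|-H_Q(W)\big)+D_M+D_E.
\end{align*}
Under $Q$ the message is a function of $Y^n$, so $H_Q(W)=I_Q(W;Y^n)$.
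Theorem \ref{th:ent} then yields
\begin{equation}\label{eq:key}
D(Q\|\PP)+t\big(\log|\Wc|-H_Q(W|Z^n)\big)\geq s\log|\Wc|-n\Phi(s,t).
\end{equation}
For $Q=\PP(\,\cdot\,|\Ec)$ and $t=s$, this is (\ref{eq:event}), by
Proposition \ref{prop:closed}.

Now suppose $|\Wc|\geq e^{nR}$. Fix a density $q$ and a positive number
$\gamma\geq t$, and let
\[
\zeta_\gamma=\sum_w\int p^{1/(1+\gamma)}u_q^{\gamma/(1+\gamma)}\,dz.
\]
If $\zeta_\gamma>0$, let $\mu$ be the integrand divided by $\zeta_\gamma$.
Define $Q$ by
\[
\frac{dQ}{d\PP}=\frac{\mu(W,Z^n)}{p(W,Z^n)}\,1\{\hat W=W\}.
\]
Then $(W,Z^n)$ has density $\mu$ under $Q$, and
\[
\EE_\mu\log\frac\mu p=D(Q\|\PP),\qquad
\EE_\mu\log\frac\mu{u_q}\geq\log|\Wc|-H_Q(W|Z^n)\geq0.
\]
By (\ref{eq:key}),
\[
-(1+\gamma)\log\zeta_\gamma
=\EE_\mu\log\frac\mu p+\gamma\,\EE_\mu\log\frac\mu{u_q}
\geq n[sR-\Phi(s,t)].
\]
Since $F=\sup_q\zeta_1^2$, the first bound follows with $\gamma=1$ and $t=s$.
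Since $O\leq\sup_q\zeta_\gamma$, the second follows as $\gamma$ decreases to
$t$.
\end{proof}

\subsection{Replacing arbitrary noise by Gaussian noise}\label{sec:s2}

In the rest of this section, we prove Theorem \ref{th:ent}. We may assume
that $0<t\leq s<1$. Indeed, any other point of the triangle can be approached
along the segment from $(\frac12,\frac12)$, and the inequality passes to the
limit because $\Phi$ is finite and convex. We may also assume that $D_M$ and
$D_E$ are finite. Write $T=(W,X^n)$. Then $Y_j^n$ has a finite second moment,
$h(Y_j^n|T)$ is finite, and
\begin{equation}\label{eq:Dj}
D_j=\EE\|Y_j^n-H_jX^n\|^2+nn_j\log\pi-h(Y_j^n|T).
\end{equation}
We fix the test system of Proposition \ref{prop:kkt}, together with its
matrices $S_j$, $\Sigma_j$, $\Gamma_j$, $\Omega_j$, $\Pi_j$ and its constants
$c_j$.

We need two known facts. The first is the Gaussian bound on entropy: for a
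block $U^n$ and any $A\succ\zero$,
\begin{equation}\label{eq:maxent}
h(U^n)\leq n\log\det(\pi A)+\EE\|U^n\|_{A^{-1}}^2.
\end{equation}
The second is Talagrand's inequality \cite{Tal}. In complex notation, it says
that a vector $U\in\mathbb{C}^d$ with law $\nu$ can be coupled with
$G\sim\CN(0,\id)$ so that $\EE\|U-G\|^2\leq D(\nu\|\CN(0,\id))$. Expanding
both sides, this becomes
\begin{equation}\label{eq:tal}
2\re\EE\langle U,G\rangle\geq h(U)+d-d\log\pi.
\end{equation}

\begin{lemma}\label{lem:coup}
For $0<\rho<1$, one can construct a standard Gaussian block $G^n$,
independent of $T$, such that
\begin{gather}
I(Y_j^n;G^n|T)\leq-nn_j\log(1-\rho^2),\label{eq:c1}\\
2\re\EE\langle Y_j^n,\Sigma_j^{-1/2}G^n\rangle\geq\rho L_j,\label{eq:c2}
\end{gather}
where $L_j=h(Y_j^n|T)+nn_j-n\log\det(\pi\Sigma_j)$.
\end{lemma}
\begin{proof}
For each value of $T$, couple $\Sigma_j^{-1/2}Y_j^n$ with a standard Gaussian
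block $G_1^n$ as in (\ref{eq:tal}). This can be done measurably in $T$
\cite[Corollary 5.22]{Vil}. Then $G_1^n$ is independent of $T$. Following
\cite{BWO}, set $G^n=\rho G_1^n+\sqrt{1-\rho^2}\,G_2^n$, where $G_2^n$ is
standard Gaussian and independent of everything else. Averaging
(\ref{eq:tal}) over $T$ gives (\ref{eq:c2}). Data processing gives
$I(Y_j^n;G^n|T)\leq I(G_1^n;G^n)$, which is (\ref{eq:c1}).
\end{proof}

\begin{prop}\label{prop:sur}
Let $\tilde Y_j^n=H_jX^n+\tilde N_j^n$, where $\tilde N_j^n$ is independent
of $T$ and has independent $\CN(0,\Omega_j)$ symbols. Then
\begin{align}
sI(W;Y^n)-D_M&\leq tI(W;\tilde Y_M^n)+\sum_i\EE[X_i^*\Pi_MX_i]+nc_M,
\label{eq:bob}\\
-tI(W;Z^n)-D_E&\leq-tI(W;\tilde Y_E^n)+nc_E.\label{eq:eve}
\end{align}
\end{prop}
\begin{proof}
Neither inequality depends on how $\tilde N_j^n$ is coupled with $Y_j^n$. We
take $\tilde N_j^n=\Omega_j^{1/2}G^n$, with $G^n$ from Lemma \ref{lem:coup}.
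We will choose $\rho$ so that the unknown entropy $h(Y_j^n|T)$ cancels. In
each part we omit the index $j$ and the superscript $n$, and write $m=n_j$.

{\bf 1. The legitimate receiver.} Here $r=s-t$ and $\kappa=1-s$. Choose
$\rho^2=\kappa/(1-r)$, so that
\[
1-\rho^2=\frac t{1-r},\qquad \Omega^{1/2}=\frac\kappa\rho\,\Sigma^{-1/2}.
\]
We have $I(W;Y)\leq h(Y)-h(Y|T)$, and also
\begin{align*}
I(W;Y)&\leq I(W;\tilde Y)+I(T;Y|\tilde Y)\\
&=I(W;\tilde Y)+h(Y|\tilde Y)-h(Y|T)+I(Y;G|T).
\end{align*}
Adding these with weights $r$ and $t$, and using (\ref{eq:c1}), we get
\begin{equation}\label{eq:b1}
sI(W;Y)\leq tI(W;\tilde Y)+rh(Y)+th(Y|\tilde Y)-sh(Y|T)
+tnm\log\frac{1-r}t.
\end{equation}
Apply (\ref{eq:maxent}) to $Y$ with $A=S$, and to $Y-\Gamma^{-1}\tilde Y$
with $A=t\Gamma^{-1}$:
\begin{align*}
rh(Y)&\leq rn\log\det(\pi S)+\EE\|Y\|^2_{\id-\Gamma},\\
th(Y|\tilde Y)&\leq tn\log\det(\pi t\Gamma^{-1})
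+\EE\|Y-\Gamma^{-1}\tilde Y\|_\Gamma^2.
\end{align*}
As $\tilde N$ is independent of $X$, (\ref{eq:c2}) gives
\begin{align*}
\EE\|Y-\Gamma^{-1}\tilde Y\|_\Gamma^2
&=\EE\|Y-\Gamma^{-1}HX\|_\Gamma^2+n\Tr(\Gamma^{-1}\Omega)
-2\re\EE\langle Y,\tilde N\rangle\\
&\leq\EE\|Y-\Gamma^{-1}HX\|_\Gamma^2+n\Tr(\Gamma^{-1}\Omega)-\kappa L.
\end{align*}
By (\ref{eq:sq}) and (\ref{eq:Dj}), the quadratic terms combine into
\begin{multline*}
\EE\|Y\|^2_{\id-\Gamma}+\EE\|Y-\Gamma^{-1}HX\|_\Gamma^2\\
=D_M+h(Y|T)-nm\log\pi+\sum_i\EE[X_i^*\Pi X_i].
\end{multline*}
We substitute all this in (\ref{eq:b1}). The coefficient of $h(Y|T)$ is
$-s-\kappa+1=0$, and that of $nm\log\pi$ is $r+t+\kappa-1=0$. The remaining
constants add up to $nc_M$, which proves (\ref{eq:bob}).

{\bf 2. The eavesdropper.} Here $\kappa=1+t$ and $\Omega=\kappa\Sigma^{-1}$.
Choose $\rho^2=1/\kappa$, so that $1-\rho^2=t/\kappa$ and
$\Omega^{1/2}=\rho^{-1}\Sigma^{-1/2}$. We now compare in the opposite
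direction:
\begin{align*}
I(W;\tilde Y)-I(W;Z)&\leq I(T;\tilde Y|Z)
=h(\tilde Y|Z)-h(\tilde N)+I(Z;G|T)\\
&\leq h(\tilde Y|Z)-nm\log(\pi t)+n(\log\det\Sigma-m).
\end{align*}
Apply (\ref{eq:maxent}) to $\tilde Y-Z$ with $A=t\id$, and then
(\ref{eq:c2}) and (\ref{eq:Dj}):
\begin{align*}
th(\tilde Y|Z)-tnm\log(\pi t)
&\leq\EE\|Z-HX\|^2+n\Tr\Omega-2\re\EE\langle Z,\tilde N\rangle\\
&\leq\EE\|Z-HX\|^2+n\Tr\Omega-L\\
&=D_E+n\Tr\Omega+n(\log\det\Sigma-m).
\end{align*}
Since $c_E=\Tr\Omega+(1+t)(\log\det\Sigma-m)$, the two displays prove
(\ref{eq:eve}).
\end{proof}

\subsection{The two bounds coincide}\label{sec:s3}

We are left with an ordinary MIMO wiretap channel, with outputs $\tilde Y_M$
and $\tilde Y_E$. Let $G_j=H_j^*\Omega_j^{-1}H_j$, and recall that
$K=\Cov(x_1)$ comes from the optimal test system. Set
\begin{gather*}
f(K)=\log\det(\id+KG_M)-\log\det(\id+KG_E),\\
J_j=G_j(\id+KG_j)^{-1}=H_j^*(\Omega_j+H_jKH_j^*)^{-1}H_j.
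\end{gather*}
By (\ref{eq:id1}),
\[
t(J_M-J_E)=\sum_jH_j^*(B_j^{-1}-\Gamma_j^{-1})H_j=\Lambda_0-\Lambda_1.
\]
By Proposition \ref{prop:kkt}, we have $\Lambda_0,\Lambda_1\succeq\zero$ and
$\Lambda_1K=\zero$. In other words, $K$ is a stationary point of the secrecy
rate of the new channel, when the input is charged the cost
$X^*\Lambda_0X/t$. Such a point is globally optimal, by Proposition
\ref{prop:enh} in the Appendix. Applied with $\Lambda=\Lambda_0/t$, it gives
\begin{equation}\label{eq:mid}
tI(W;\tilde Y_M^n)-tI(W;\tilde Y_E^n)\leq
n\big[tf(K)-\Tr(\Lambda_0K)\big]+\sum_i\EE[X_i^*\Lambda_0X_i].
\end{equation}
Add (\ref{eq:bob}), (\ref{eq:eve}) and (\ref{eq:mid}). Since $\Pi_E=\zero$, we
have $\Pi_M+\Lambda_0=\lambda\id$, and the power constraint gives
\begin{multline*}
sI(W;Y^n)-tI(W;Z^n)-D_M-D_E\\
\leq n\big[tf(K)-\Tr(\Lambda_0K)+\lambda P+c_M+c_E\big].
\end{multline*}
On the other hand, let $X=x_0+x_1$ be the input of the optimal test system.
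By (\ref{eq:id2}) and Proposition \ref{prop:kkt},
\begin{align*}
\Phi(s,t)&=tf(K)+\EE[X^*(\lambda\id-\Lambda_0)X]+c_M+c_E\\
&=tf(K)+\lambda P-\Tr(\Lambda_0K)+c_M+c_E.
\end{align*}
This proves Theorem \ref{th:ent}. The bounds of Proposition \ref{prop:red}
therefore hold, and they meet those of Proposition \ref{prop:ach}. This
proves Theorem \ref{th:O} and, with Proposition \ref{prop:closed}, Theorem
\ref{th:F}.

\section{Conclusion}

We have determined the strong converse exponents of the MIMO wiretap channel
for the fidelity and for total variation, at all rates and with no condition
on the channel matrices. In both cases, a most likely way for a transmission
above capacity to succeed is that the channel behaves like another linear
Gaussian channel.

Two related exponents are not determined here. First, our bound gives
$1-\epsilon-\delta\leq e^{-nE_O(R)}$ for separate error and leakage
constraints, but we do not claim that this is tight. Second, unlike the
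capacity, $F$ and $O$ depend on the joint law of the two noises, which are
independent in our model and in \cite{OH}. For correlated noises, the chain
rule in Proposition \ref{prop:red} still holds with $(D_M+D_E)/2$ in place of
$D_M+D_E$. The converse bounds then remain valid with half the exponents, and
the exact values are left open.

\section*{Appendix}

The next statement is the converse of \cite{OH,KW,LS} in Lagrangian form. We
prove it by the enhancement argument of \cite{WSS,LS}, allowing singular
matrices.

\begin{prop}\label{prop:enh}
Consider a memoryless channel $\tilde Y_j=H_jX+\tilde N_j$ with
$\tilde N_j\sim\CN(0,\Omega_j)$, $\Omega_j\succ\zero$. For $K\succeq\zero$,
define $G_j$, $J_j$ and $f(K)$ as in subsection \ref{sec:s3}. Suppose that
\[
\Lambda\succeq\zero,\qquad \Xi:=\Lambda-J_M+J_E\succeq\zero,\qquad
\Xi K=\zero.
\]
Then, for every $(W,X^n)$ independent of the noise, with
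$\EE\|X^n\|^2<\infty$,
\[
I(W;\tilde Y_M^n)-I(W;\tilde Y_E^n)\leq
n\big[f(K)-\Tr(\Lambda K)\big]+\sum_i\EE[X_i^*\Lambda X_i].
\]
\end{prop}
\begin{proof}
Let $\hat G=G_M+\Xi\succeq G_M$. Since $\Xi K=K\Xi=\zero$,
\begin{equation}\label{eq:enh}
\id+K\hat G=\id+KG_M,\qquad \hat G(\id+K\hat G)^{-1}=J_M+\Xi=J_E+\Lambda.
\end{equation}
We claim that $\hat G\succeq G_E$. Put $J(u)=J_E+u\Lambda$. The inequality
$K^{1/2}J(u)K^{1/2}\prec\id$ holds at $u=0$ and $u=1$, hence on $[0,1]$. So
the path $J(u)(\id-KJ(u))^{-1}$ is well defined. It goes from $G_E$ to
$\hat G$, and its derivative is
$(\id-J(u)K)^{-1}\Lambda(\id-KJ(u))^{-1}\succeq\zero$. This proves the claim.

Let $U=(\hat G-G_E)^{1/2}X+N$, with a new independent noise
$N\sim\CN(0,\id)$. Up to sufficient statistics, a linear Gaussian observation
is determined by its matrix $H^*\Omega^{-1}H$, and these matrices add over
independent observations. The pair $(\tilde Y_E,U)$ has the matrix
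$\hat G\succeq G_M$, so $\tilde Y_M$ can be simulated from it. Therefore
\begin{align*}
I(W;\tilde Y_M^n)-I(W;\tilde Y_E^n)&\leq I(W;U^n|\tilde Y_E^n)\\
&\leq\sum_i\big[h(U_i|\tilde Y_{E,i})-h(N_i)\big]
\leq\sum_ig\big(\EE[X_iX_i^*]\big),
\end{align*}
where
\[
g(A)=\log\det(\id+A\hat G)-\log\det(\id+AG_E)
\]
is the log-determinant of the error matrix of the best linear estimate of $U$
from $\tilde Y_E$, when $\EE[XX^*]=A$. This error matrix is a minimum, in the
semidefinite order, of affine functions of $A$. Hence $g$ is concave. By
(\ref{eq:enh}), $g(K)=f(K)$ and $\nabla g(K)=\Lambda$. So
$g(A)\leq f(K)+\Tr(\Lambda(A-K))$ for all $A\succeq\zero$, and the result
follows.
\end{proof}

\end{document}
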